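\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EEo}{\mathbf{E}^\omega}
\newcommand{\PPo}{\mathbf{P}^\omega}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ov}{\overline}
\newcommand{\td}{\widetilde}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\var}{\mathbb{V}\mathrm{ar}}
\newcommand{\ent}{\mathbb{E}\mathrm{nt}}

\title[A short proof of the quantitative CLT for the RWRC]{A short proof of the quantitative central limit theorem for the random walk among random conductances}
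\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mourrat proved a Berry-Esseen estimate for the random walk among i.i.d.\ uniformly elliptic conductances on $\Z^d$, with exponent $1/10$ if $d \le 2$ and $1/5$ if $d \ge 3$. We give a short and self-contained proof, which is the same in every dimension and uses no martingale limit theorem, no heat kernel bound and no elliptic regularity theory. It yields the better speeds $t^{-1/4}$ for $d = 1$, $(\log(t)/t)^{1/2}$ for $d = 2$, and $t^{-1/2}$ for $d \ge 3$. The last one is optimal.
\end{abstract}
\maketitle

\section{Introduction}

Seen from far away, a network of random conductances behaves like a homogeneous conductor. For the random walk on the network, this takes the form of a central limit theorem \cite{kipvar}. When the conductances are independent, one can ask how fast the Gaussian limit is approached.

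For i.i.d.\ conductances taking values in a compact subset of $(0,+\infty)$, Mourrat \cite{mourrat} obtained the speed $t^{-1/10}$ if $d \le 2$ and $t^{-1/5}$ if $d \ge 3$, with logarithmic losses if $d = 2, 3$. He approximates the walk by a martingale and applies the Berry-Esseen theorem of \cite{hb70}. Its hypotheses are checked using three estimates of Gloria and Otto \cite{go11,go12} together with the method of \cite{vardecay}, and dimension one is treated separately. Andres and Neukamm \cite{an} follow the same scheme, and reach $(\log(t)/t)^{1/5}$ for $d = 2$ and $t^{-1/5}$ for $d \ge 3$ by means of the flux corrector and the semi-group estimates of \cite{gno}. The theory of large-scale regularity has led to quantitative local limit theorems in related settings \cite{akm,dg}, and on the basis of \cite{akm}, the exponent $1/2$ is predicted in \cite{an}. Each of these routes rests on a substantial part of the theory of quantitative homogenization.

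Two other lines of work are closer to what is done here. The first is the Fourier representation of the averaged Green function due to Conlon and Naddaf \cite{cn1,cn2}, see also \cite[Section~2]{cs} and \cite{dlp}. The twisted corrector $\phi$ and the energy $Q$ used below are theirs, and so is their relation to the resolvent. Conlon and Spencer \cite{cs} showed that $Q$ is H\"older continuous in its parameters, with an exponent that depends on the ellipticity. The second is the use of concentration inequalities, which started with \cite{ns} and \cite{go11}. Marahrens and Otto \cite{mo} brought to the subject a logarithmic Sobolev inequality valid for every i.i.d.\ law. Ben-Artzi, Marahrens and Neukamm \cite[Theorem~1]{bmn} saw that this inequality, combined with stationarity and the energy estimate, controls the moments of the \emph{gradient} of the corrector (see also \cite[Section~3]{bo}), and we borrow their argument. Their bound on the corrector itself is much harder, and in dimension two it requires a weighted Calder\'on-Zygmund estimate.

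This note proves Mourrat's theorem, with better exponents, from three textbook facts: Esseen's smoothing inequality, the spectral theorem, and the subadditivity of variance and entropy under a product measure. Two observations make this possible. First, the whole error in the central limit theorem is controlled by one quantity, the variance of the twisted corrector. Second, the gradient argument of \cite{bmn} works for solutions with values in a Hilbert space, and hence applies to the Green function, seen as a single $\ell^2$-valued solution. This bounds the variance of the corrector without any regularity theory.

\section{Notations and results}
\label{s:results}

The setting is that of \cite{mourrat}. Let $d \ge 1$, let $\ee_1, \ldots, \ee_d$ be the canonical basis of $\R^d$, and let $\BB$ be the set of nearest-neighbor edges $(x,x+\ee_j)$ of $\Z^d$. We fix $M \ge 1$ and equip $\Omega = [1,M]^{\BB}$ with a probability measure $\P$ under which the conductances $(\omega_e)_{e \in \BB}$ are i.i.d. This measure is invariant under the translations $(\theta_x \omega)_e = \omega_{x+e}$. The conductance between two neighbors $x \sim y$ is also written $\omega_{x,y} = \omega_{y,x}$.

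Under $\PPo_x$, the process $(X_t)_{t \ge 0}$ starts from $x$ and has generator
$$
L^\omega f(x) = \sum_{y \sim x} \omega_{x,y} (f(y) - f(x)).
$$
The averaged measure is $\ov{\P} = \P \PPo_0$, and the expectations are $\E$, $\EEo_x$ and $\ov{\E}$. Let $\xi \in \R^d \setminus \{0\}$. Under $\ov{\P}$, the law of $\xi \cdot X_t / \sqrt{t}$ converges to a centered Gaussian \cite{kipvar}, whose standard deviation we call $\sigma$. Let $\Phi$ be the standard Gaussian distribution function.

\begin{thm}
\label{main}
There exists $C > 0$, depending only on $d$ and $M$, such that for every $t \ge 1$,
$$
\sup_{x \in \R} \ \left| \ov{\P} \left[\xi \cdot X_t \le \sigma x \sqrt{t} \right] - \Phi(x) \right| \le
\left|
\begin{array}{ll}
C \, t^{-1/4} & \text{if } d = 1, \\
C \log_+^{1/2}(t) \ t^{-1/2} & \text{if } d = 2, \\
C \, t^{-1/2} & \text{if } d \ge 3.
\end{array}
\right.
$$
\end{thm}

This contains \cite[Theorem~2.1]{mourrat} in every dimension.

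\medskip

\noindent \textbf{Notations}. The letter $C$ stands for constants that depend only on $d$ and $M$. We set $\log_+ = \max(\log, 1)$ and, for $\mu \in (0,1]$,
$$
g(\mu) =
\left|
\begin{array}{ll}
\mu^{-1/2} & \text{if } d = 1, \\
\log_+(\mu^{-1}) & \text{if } d = 2, \\
1 & \text{if } d \ge 3,
\end{array}
\right.
\qquad \text{so that} \quad 1 \le g(\mu) \le \mu^{-1/2}.
$$
For functions $v$ on $\Z^d$ and $w$ on $\BB$, we let
$$
\nabla v(x,x+\ee_j) = v(x+\ee_j) - v(x), \qquad \nabla^* w(x) = \sum_{j=1}^d \big( w(x-\ee_j,x) - w(x,x+\ee_j) \big).
$$
Thus $-L^\omega v = \nabla^* (\omega \nabla v)$. We write $\|\cdot\|$ for the norm of $\LL^2(\P)$, for functions with values in $\CC$ or $\CC^d$.

\section{Structure of the proof}
\label{s:structure}

We estimate the characteristic function of $X_t$, and conclude by Esseen's smoothing inequality.

\begin{thm}[{Esseen, see \cite[Chapter~V, \S 1]{petrov}}]
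\label{esseen}
There exists a universal constant $C$ such that for any real random variable $Y$ and any $T > 0$,
$$
\sup_{x \in \R} \left| \ov{\P}[Y \le x] - \Phi(x) \right| \le C \int_{-T}^T \left| \ov{\E}[e^{iuY}] - e^{-u^2/2} \right| \frac{\dd u}{|u|} + \frac{C}{T}.
$$
\end{thm}

For a frequency $k \in \R^d$, the \emph{twisted gradient} of $\psi : \Omega \to \CC$ is
$$
D_k \psi = \big( e^{i k_j} \, \psi \circ \theta_{\ee_j} - \psi \big)_{1 \le j \le d}.
$$
The twisted gradient of the constant $1$ is the vector $p_k = (e^{ik_j} - 1)_{1 \le j \le d}$, which satisfies
\begin{equation}
\label{pk}
|k|/2 \le |p_k| \le |k| \quad \text{and} \quad |p_k - ik| \le |k|^2 \qquad \big(k \in [-\pi,\pi]^d\big).
\end{equation}
Let $a(\omega)$ be the diagonal matrix with entries $\omega_{0,\ee_1}, \ldots, \omega_{0,\ee_d}$. For $\mu \ge 0$ and $p \in \CC^d$, we define
$$
\En_{\mu,k,p}(\psi) = \big\| \sqrt{a} \, (p + D_k \psi) \big\|^2 + \mu \|\psi\|^2,
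$$
$$
Q_{\mu,k}(p) = \inf \big\{ \En_{\mu,k,p}(\psi) \ : \ \psi \in \LL^2(\P), \ \E[\psi] = 0 \big\},
$$
and we write $A = Q_{0,0}$ (this is the usual homogenized quadratic form). Clearly, $Q_{\mu,k}(zp) = |z|^2 Q_{\mu,k}(p)$ for $z \in \CC$. Moreover,
\begin{equation}
\label{ellip}
|p|^2 \le Q_{\mu,k}(p) \le M |p|^2.
\end{equation}
The lower bound holds because $p + D_k \psi$ has mean $p$ when $\psi$ is centered, and the upper bound comes from $\psi = 0$.

If $\mu > 0$, the quadratic functional $\En_{\mu,k,p}$ is coercive, so the infimum is attained at a unique centered function $\phi = \phi_{\mu,k,p}$, the \emph{twisted corrector}. The Euler-Lagrange equation says that $\mu \phi + D_k^* a (p + D_k \phi)$ is orthogonal to all centered functions. In other words, there is a constant $c \in \CC$ such that
\begin{equation}
\label{EL}
\mu \phi + D_k^* a (p + D_k \phi) = c.
\end{equation}

Theorem~\ref{main} follows from three propositions, in which $\mu \in (0,1]$ and $k \in [-\pi,\pi]^d$. The first one says that the characteristic function is close to an exponential as soon as the corrector is small.

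\begin{prop}
\label{p:char}
Let $t = 1/\mu$, $Q = Q_{\mu,k}(p_k)$ and $\phi = \phi_{\mu,k,p_k}$. Then
$$
\left| \ov{\E}\big[e^{i k \cdot X_t}\big] - e^{-tQ} \right| \le \frac{C \|\phi\|^2}{(1+tQ)^2}.
$$
\end{prop}

The second one bounds the corrector. Independence enters the proof only through this estimate.

\begin{prop}
\label{p:var}
For any $p \in \CC^d$, one has $\|\phi_{\mu,k,p}\|^2 \le C g(\mu) |p|^2$.
\end{prop}

The third one is a consequence of the second, and identifies the exponent.

\begin{prop}
\label{p:energy}
One has
$$
\big| Q_{\mu,k}(p_k) - A(k) \big| \le C |k|^2 \left( |k| \sqrt{g(\mu)} + \sqrt{\mu} \right).
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu = 1/t$ and $\delta = \sqrt{\mu g(\mu)}$. This is the speed announced in the theorem, and $t^{-1/2} \le \delta \le 1$. Multiplying $\xi$ by a positive number does not change the statement, so we assume that $A(\xi) = 1/2$.

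For $|u| \le \sqrt{t}$, let $k = u \xi / \sqrt{t}$ and $Q = Q_{\mu,k}(p_k)$. We have $t A(k) = u^2/2$, so (\ref{ellip}) gives $u^2/(2M) \le t |k|^2 \le u^2/2$. In particular $|k| \le 1$, and $tQ \ge u^2/(8M)$ by (\ref{pk}) and (\ref{ellip}). Propositions~\ref{p:char} and \ref{p:var} now give
$$
\left| \ov{\E}\big[e^{i k \cdot X_t}\big] - e^{-tQ} \right| \le \frac{C g(\mu) |k|^2}{(1+tQ)^2} \le \frac{C \delta^2 u^2}{(1+u^2)^2},
$$
while Proposition~\ref{p:energy} gives
$$
\left| e^{-tQ} - e^{-u^2/2} \right| \le e^{-u^2/(8M)} \ t \, |Q - A(k)| \le C \delta \, u^2 (|u| + 1) \, e^{-u^2/(8M)}.
$$
Both bounds have an integral at most $C \delta$ with respect to $\dd u/|u|$. By Theorem~\ref{esseen} with $Y = \xi \cdot X_t/\sqrt{t}$ and $T = \sqrt{t}$,
$$
\sup_{x \in \R} \ \left| \ov{\P} \left[\xi \cdot X_t \le x \sqrt{t} \right] - \Phi(x) \right| \le C \delta.
$$
Letting $t$ tend to infinity shows that $\sigma = 1$, so this is the desired estimate.
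\end{proof}

\subsection*{Organization of the paper} Propositions~\ref{p:char}, \ref{p:var} and \ref{p:energy} are proved in sections~\ref{s:char}, \ref{s:var} and \ref{s:energy} respectively.

\subsection*{On the optimality of Theorem~\ref{main}} If $\xi = \ee_1$, then $\xi \cdot X_t$ is an integer. The probability in the theorem is then constant for $0 \le x < 1/(\sigma \sqrt{t})$, while $\Phi$ increases by an amount of order $t^{-1/2}$ over this interval. Hence the speed cannot be improved when $d \ge 3$. We make no claim of optimality for $d \le 2$.

\section{The characteristic function: a proof of Proposition~\ref{p:char}}
\label{s:char}

Twisted gradients are ordinary gradients of modulated stationary fields. To be precise, given $\psi : \Omega \to \CC$, $F : \Omega \to \CC^d$ and an environment $\omega$, let
$$
\td{\psi}(x) = e^{i k \cdot x} \psi(\theta_x \omega), \qquad \td{F}(x,x+\ee_j) = e^{i k \cdot x} F_j(\theta_x \omega).
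$$
The adjoint of $D_k$ is $D_k^* F = \sum_j (e^{-ik_j} F_j \circ \theta_{-\ee_j} - F_j)$, and one reads from the definitions that
\begin{equation}
\label{dico}
\nabla \td{\psi} = \td{D_k \psi}, \qquad \omega \td{F} = \td{aF}, \qquad \nabla^* \td{F} = \td{D_k^* F}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:char}]
The operator $H = D_k^* a D_k$ is bounded, self-adjoint and non-negative on $\LL^2(\P)$. By (\ref{dico}), we have $-L^\omega \td{\psi} = \td{H \psi}$. Since $L^\omega$ and $H$ are bounded for the uniform norm, we can sum the exponential series and get
$$
\EEo_0\big[e^{i k \cdot X_t}\big] = \big(e^{t L^\omega} \, \td{1}\big)(0) = \big(e^{-tH} 1\big)(\omega).
$$
Let $R = (1+tH)^{-1}$, and let $\nu$ be the spectral measure of $R$ associated with the function $1$. It is a probability measure on $(0,1]$. With $\Psi(y) = e^{1-1/y}$, we have $e^{-tH} = \Psi(R)$, and therefore
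$$
\ov{\E}\big[e^{i k \cdot X_t}\big] = \int \Psi \, \dd \nu.
$$

We now compute the mean and the variance of $\nu$. As $D_k 1 = p_k$, equation (\ref{EL}) reads $(\mu + H)(1+\phi) = \mu + c$. Taking the scalar product with $1 + \phi$, and recalling that $\phi$ is centered, we find that $c = \En_{\mu,k,p_k}(\phi) = Q$. Hence
$$
R 1 = m (1 + \phi), \qquad \text{where } m = \frac{1}{1+tQ}.
$$
The measure $\nu$ thus has mean $\E[R1] = m$ and variance $\|R1\|^2 - m^2 = m^2 \|\phi\|^2$. The second derivative of $\Psi$ is bounded on $(0,1]$, so Taylor's formula at $m$ gives
$$
\left| \int \Psi \, \dd \nu - \Psi(m) \right| \le C m^2 \|\phi\|^2.
$$
This is the result, since $\Psi(m) = e^{-tQ}$.
\end{proof}

\section{Variance of the corrector: a proof of Proposition~\ref{p:var}}
\label{s:var}

For $k = 0$ and $d \ge 2$, Proposition~\ref{p:var} is due to \cite{go11}, and to \cite{gno} for the exact power of the logarithm. We do not use these results. Our proof needs one lemma on product measures, one on the Green function, and a third that combines them.

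The first part of the next lemma is the Efron-Stein inequality. The second is the logarithmic Sobolev inequality of \cite[Lemma~1]{mo}, followed by a classical lower bound on the entropy (used for instance in \cite{fs}).

\begin{lem}
\label{l:conc}
Let $F : \Omega \to \CC$ and $c_b : \Omega \to \R_+$ $(b \in \BB)$ be bounded measurable functions. Assume that $|F(\omega') - F(\omega)| \le c_b(\omega)$ whenever $\omega$ and $\omega'$ agree outside the edge $b$, and let $S = \sum_b \E[c_b^2]$.
\begin{itemize}
\item[(i)] One has $\var[F] \le S$.
\item[(ii)] If $F \ge 0$ and $S \le \kappa \, \E[F^2]$, then $\E[F^2] \le e^{8 \kappa} \, \E[F]^2$.
\end{itemize}
\end{lem}

\begin{proof}
For $F \ge 0$, let $\ent[F^2] = \E[F^2 \log (F^2/\E[F^2])]$. We first show (i) and the inequality $\ent[F^2] \le 8S$. Integrating out all but finitely many coordinates in $F$ and $c_b$ preserves the assumption and does not increase $S$, so by approximation it suffices to consider a finite product. There, the variance and the entropy are each at most the sum over $b$ of the expected variance, or entropy, in the single coordinate $\omega_b$ \cite[Theorems~3.1 and 4.22]{blm}. We may thus assume that there is only one coordinate.

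Let $F'$ be an independent copy of $F$. Then $\var[F] = \E[|F-F'|^2]/2 \le S$. For $F \ge 0$, the number $\Delta = \sup F - \inf F$ is at most $2 c_b(\omega)$ for every $\omega$, and the inequality $\log y \le y - 1$ gives
$$
\ent[F^2] \le \frac{\var[F^2]}{\E[F^2]} = \frac{\E[(F-F')^2 (F+F')^2]}{2 \, \E[F^2]} \le 2 \Delta^2 \le 8 S.
$$

To deduce (ii), we normalize $F$ so that $\E[F^2] = 1$. By Jensen's inequality for the probability measure $F^2 \, \dd \P$,
$$
8 \kappa \ge \ent[F^2] = -2 \, \E[F^2 \log(1/F)] \ge - 2 \log \E[F],
$$
which is the claim.
\end{proof}

Let $G(x,y) = \int_0^{+\infty} e^{-\mu s} \, \PPo_x[X_s = y] \, \dd s$ be the Green function. It is symmetric, its rows sum to $1/\mu$, and it is the kernel of the inverse of $\mu - L^\omega$ on bounded functions. We write $\nabla G(x,b)$ for its gradient in the second variable, and $K(e,b) = K(b,e)$ for its gradient in both variables. Translating both arguments of $G$ by $x$ amounts to replacing $\omega$ by $\theta_x \omega$. All we need to know about $G$ is the standard energy estimate.

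\begin{lem}
\label{l:green}
In every environment, one has
$$
\sup_{b \in \BB} \ \sum_{e \in \BB} K(e,b)^2 \le 1 \qquad \text{and} \qquad \sum_{b \in \BB} \nabla G(0,b)^2 \le C g(\mu).
$$
\end{lem}

\begin{proof}
The conductances are at least $1$, so for any real $v \in \ell^2(\Z^d)$,
\begin{equation}
\label{energy}
I(v) := \mu \sum_x v(x)^2 + \sum_e \nabla v(e)^2 \le \sum_x v(x) \, (\mu - L^\omega) v(x).
\end{equation}
For $v = \nabla G(\cdot,b)$, this gives $\sum_e K(e,b)^2 \le K(b,b) \le (\sum_e K(e,b)^2)^{1/2}$, whence the first bound. For $v = G(0,\cdot)$, it gives $I(v) \le v(0)$. By Fourier inversion, the Cauchy-Schwarz inequality, Parseval's identity and (\ref{pk}),
$$
v(0)^2 \le I(v) \int_{[-\pi,\pi]^d} \frac{\dd \ell}{(2\pi)^d \, (\mu + |p_\ell|^2)} \le C g(\mu) I(v).
$$
Hence $I(v) \le C g(\mu)$, which implies the second bound.
\end{proof}

Let now $\mathcal{H}$ be either $\CC$ or $\ell^2(\Z^d)$, with norm $|\cdot|$. Let $f : \Z^d \to \mathcal{H}$ and $h : \BB \to \mathcal{H}$ be bounded functions that \emph{do not depend on} $\omega$. For every $\omega \in \Omega$, there is a unique bounded $v = v^\omega : \Z^d \to \mathcal{H}$ such that
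\begin{equation}
\label{pde}
\mu v + \nabla^* (\omega w) = f, \qquad \text{where } w = w^\omega = h + \nabla v,
\end{equation}
namely $v = G (f - \nabla^*(\omega h))$. It is measurable and bounded as a function of $\omega$ too. We write $\BB_0$ for the set of the $d$ edges $(0,\ee_j)$. Every edge is a translate of exactly one of them. Part (ii) of the next lemma is the argument of \cite[Theorem~1]{bmn}, written for $\mathcal{H}$-valued solutions.

\begin{lem}
\label{l:rh}
\begin{itemize}
\item[(i)] Let $\omega, \omega'$ agree outside the edge $b$, and let $(v,w)$, $(v',w')$ be the corresponding solutions of (\ref{pde}). For every $x \in \Z^d$ and $e \in \BB$,
\begin{align*}
|v'(x) - v(x)| & \le M^2 \, |\nabla G(x,b)| \, |w(b)|, \\
|w'(e) - w(e)| & \le M^2 \, |K(e,b)| \, |w(b)|.
\end{align*}
\item[(ii)] Assume that $|w|$ is stationary, that is, $|w^\omega(x+e)| = |w^{\theta_x \omega}(e)|$ for all $\omega$, $x$, $e$. Then $W = \sum_{e \in \BB_0} |w(e)|^2$ satisfies $\|W\| \le C \, \E[W]$.
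\end{itemize}
\end{lem}

\begin{proof}
Subtracting the two equations gives
$$
(\mu - L^\omega)(v' - v) = (\omega_b - \omega'_b) \, w'(b) \, \nabla^* \1_b,
$$
and thus
\begin{align*}
v'(x) - v(x) & = (\omega_b - \omega'_b) \, \nabla G(x,b) \, w'(b), \\
w'(e) - w(e) & = (\omega_b - \omega'_b) \, K(e,b) \, w'(b).
\end{align*}
By Lemma~\ref{l:green}, we have $|K| \le 1$, so the choice $e = b$ shows that $|w(b)| \le M |w'(b)|$. Exchanging $\omega$ and $\omega'$, we also have $|w'(b)| \le M |w(b)|$, and (i) follows.

Using (i) and $|K| \le 1$ again, we see that $W$ satisfies the assumption of Lemma~\ref{l:conc} with
$$
c_b = C \sum_{e \in \BB_0} |K(e,b)| \left( |w(e)|^2 + |w(b)|^2 \right).
$$
The corresponding sum $S$ is such that
$$
S \le C \sum_{e \in \BB_0} \sum_{b \in \BB} \E\left[ K(e,b)^2 \, |w(e)|^4 \right] + C \sum_{e \in \BB_0} \sum_{b \in \BB} \E\left[ K(e,b)^2 \, |w(b)|^4 \right].
$$
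In each term of the second double sum, we apply the translation that brings $b$ into $\BB_0$. By stationarity, the sum becomes one over $b \in \BB_0$ and $e \in \BB$, and as $K$ is symmetric, it is equal to the first double sum. Lemma~\ref{l:green} now gives
$$
S \le C \sum_{e \in \BB_0} \E\left[|w(e)|^4\right] \le C \, \E[W^2],
$$
and we conclude by part (ii) of Lemma~\ref{l:conc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:var}]
We apply Lemma~\ref{l:rh} twice.

\emph{The Green function.} Take $\mathcal{H} = \ell^2(\Z^d)$, $h = 0$ and $f(y) = \1_y$. The solution of (\ref{pde}) is $y \mapsto G(\cdot,y)$. The squared norm of its gradient at $b$ is $\sum_x \nabla G(x,b)^2$, which is stationary. Hence $Z = \sum_{b \in \BB_0} \sum_x \nabla G(x,b)^2$ satisfies $\|Z\| \le C \, \E[Z]$. Translating $x$ to the origin and using Lemma~\ref{l:green}, we obtain
\begin{equation}
\label{boundZ}
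\|Z\| \le C \sum_{b \in \BB} \E\left[ \nabla G(0,b)^2 \right] \le C g(\mu).
\end{equation}

\emph{The corrector.} Let $\phi = \phi_{\mu,k,p}$, and let $c$ be the constant in (\ref{EL}). Take $\mathcal{H} = \CC$, $h(x,x+\ee_j) = e^{ik \cdot x} p_j$ and $f(x) = c \, e^{i k \cdot x}$, and let $v$, $w$, $W$ be as above. By uniqueness, $v^\omega(x+y) = e^{i k \cdot x} v^{\theta_x \omega}(y)$, so that $v = \td{\psi}$ with $\psi(\omega) = v^\omega(0)$. By (\ref{dico}), the function $\psi$ solves (\ref{EL}). Since $\mu + D_k^* a D_k$ is injective on $\LL^2(\P)$, it follows that $\psi = \phi$ almost surely. Again by (\ref{dico}), $|w|$ is stationary and $W = |p + D_k \psi|^2$. Hence
\begin{equation}
\label{boundW}
\|W\| \le C \, \E[W] \le C \, Q_{\mu,k}(p) \le C |p|^2.
\end{equation}

\emph{Conclusion.} Recall that $\phi = v(0)$ is centered. We use part (i) of Lemmas~\ref{l:conc} and \ref{l:rh}, and then translate $b$ into $\BB_0$:
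\begin{align*}
\|\phi\|^2 = \var[v(0)] & \le M^4 \sum_{b \in \BB} \E\left[ \nabla G(0,b)^2 \, |w(b)|^2 \right] \\
& = M^4 \sum_{b \in \BB_0} \sum_{x \in \Z^d} \E\left[ \nabla G(x,b)^2 \, |w(b)|^2 \right] \le M^4 \, \E[Z W].
\end{align*}
By the Cauchy-Schwarz inequality, (\ref{boundZ}) and (\ref{boundW}), this is at most $C g(\mu) |p|^2$.
\end{proof}

\section{Convergence of the energy: a proof of Proposition~\ref{p:energy}}
\label{s:energy}

The energies $Q_{\mu,k}(p)$ are all infima over the same space. We can therefore compare two of them by using the minimizer of one as a test function for the other.

\begin{proof}[Proof of Proposition~\ref{p:energy}]
We first remove the twist. For any $\psi \in \LL^2(\P)$, we have $\|D_k \psi - D_0 \psi\| = |p_k| \, \|\psi\|$. By the triangle inequality and (\ref{pk}),
$$
\left| \En_{\mu,k,p_k}(\psi)^{1/2} - \En_{\mu,0,ik}(\psi)^{1/2} \right| \le \sqrt{M} \left( |k|^2 + |k| \, \|\psi\| \right).
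$$
We apply this to the two minimizers $\phi_{\mu,k,p_k}$ and $\phi_{\mu,0,ik}$. Both have norm at most $C |k| \sqrt{g(\mu)}$ by Proposition~\ref{p:var}, so
$$
\left| Q_{\mu,k}(p_k)^{1/2} - Q_{\mu,0}(ik)^{1/2} \right| \le C |k|^2 \sqrt{g(\mu)}.
$$
Each of the two square roots is at most $\sqrt{M} |k|$, and $Q_{\mu,0}(ik) = Q_{\mu,0}(k)$. Hence
\begin{equation}
\label{untwist}
\left| Q_{\mu,k}(p_k) - Q_{\mu,0}(k) \right| \le C |k|^3 \sqrt{g(\mu)}.
\end{equation}

We then remove the mass. For $\lambda \in (0,1]$, the test function $\phi_{\lambda,0,k}$, Proposition~\ref{p:var} and the bound $g(\lambda) \le \lambda^{-1/2}$ give
$$
0 \le Q_{2\lambda,0}(k) - Q_{\lambda,0}(k) \le \lambda \, \|\phi_{\lambda,0,k}\|^2 \le C \sqrt{\lambda} \, |k|^2.
$$
Exchanging the infima over $\lambda$ and $\psi$ shows that $Q_{\lambda,0}(k)$ decreases to $A(k)$ as $\lambda$ decreases to $0$. Summing over $\lambda = 2^{-n} \mu$, $n \ge 1$, we thus get
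$$
0 \le Q_{\mu,0}(k) - A(k) \le C \sqrt{\mu} \, |k|^2.
$$
Together with (\ref{untwist}), this proves the proposition.
\end{proof}

\end{document}
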